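\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Op}{Open Problem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hbar}{\overline H}
\newcommand{\kbar}{\overline k}
\newcommand{\ol}{\overline}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\lambda}

\title[Convexity and optimal convergence rates]{Convexity and a trichotomy of optimal convergence rates in periodic homogenization of Hamilton--Jacobi equations}
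\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the convergence rate in periodic homogenization of $u_t+K(Du)+V(z/\eps)=0$ depends on the smooth coercive kinetic energy $K$.
In every dimension $n\geq2$, the rate $O(\eps)$ holds for all potentials if and only if $K$ is convex: for any other $K$, some trigonometric polynomial $V$ produces an error of order at least $\eps^{1/2}$.
For $n\geq3$ and $K$ in an explicit open dense set, the optimal exponent over Lipschitz potentials is $1$ if $K$ is convex, $1/2$ if $K$ is quasiconvex but not convex, and $1/3$ otherwise.
We also show that the optimal rate for $K(p)=||p|-1|$ is $O(\eps^{1/2})$, which answers a question of Tran and Yu.
\end{abstract}

\maketitle

\section{Introduction}

Let $K:\R^n\to\R$ be locally Lipschitz and coercive, let $V\in\Lip(\T^n)$, and let $g\in\BUC(\R^n)\cap\Lip(\R^n)$.
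For $\eps\in(0,1)$, denote by $u^\eps$ the viscosity solution of
\begin{equation}\label{eq:micro}
\begin{cases}
 u^\eps_t+K(Du^\eps)+V\left(\frac z\eps\right)=0\qquad&\text{in }\R^n\times(0,\infty),\\
 u^\eps(z,0)=g(z)&\text{on }\R^n.
\end{cases}
\end{equation}
As $\eps\to0$, these functions tend to the solution of
\begin{equation}\label{eq:eff}
\begin{cases}
 u_t+\Hbar(Du)=0\qquad&\text{in }\R^n\times(0,\infty),\\
 u(z,0)=g(z)&\text{on }\R^n,
\end{cases}
\end{equation}
where $\Hbar$ is the effective Hamiltonian of $H(z,p)=K(p)+V(z)$; see \cite{LPV,Evans,Tran}.
The error
\[
 \cE(\eps)=\|u^\eps-u\|_{L^\infty(\R^n\times[0,1])}
\]
is always $O(\eps^{1/3})$ \cite{CDI,Tran}, and it is $O(\eps)$ when $K$ is convex \cite{TY}.
Jang, Sun, Tran and Yu \cite{JSTY} proved that $1/3$ cannot be improved for general Hamiltonians, using examples with infinitely many bumps in the momentum variable.
They pointed out that the range of exponents between $1/3$ and $1$ is not understood.
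Here the kinetic energy is given in advance, and we compute
\[
 \theta(K)=\sup\left\{\theta:\ \cE(\eps)=O(\eps^\theta)\text{ for all $V$ and $g$ as above}\right\}.
\]

\subsection{Main results}
Our first result is a converse to the theorem of \cite{TY}.

\begin{theorem}\label{thm:nonconvex}
Assume $n\geq2$, and let $K\in C^\infty(\R^n)$ be coercive and not convex.
Then there are a trigonometric polynomial $V$ of arbitrarily small supremum norm, a datum $g$, and constants $C,\eps_0>0$ such that
\begin{equation}\label{eq:half}
 \cE(\eps)\geq C^{-1}\eps^{1/2}\qquad(0<\eps\leq\eps_0).
\end{equation}
\end{theorem}

Thus, for smooth $K$, the exponent $\theta(K)$ never lies strictly between $1/2$ and $1$.
Outside a nowhere dense set of kinetic energies, only three values occur.
Recall that $K$ is quasiconvex if its sublevel sets are convex.

\begin{theorem}\label{thm:tri}
Assume $n\geq3$.
Among the smooth coercive functions on $\R^n$, there is a set, open and dense in the Whitney $C^\infty$ topology, on which
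\[
 \theta(K)=
 \begin{cases}
 1\qquad&\text{if $K$ is convex},\\
 1/2&\text{if $K$ is quasiconvex but not convex},\\
 1/3&\text{if $K$ is not quasiconvex}.
 \end{cases}
\]
\end{theorem}

This set consists of the functions covered by one of the next two theorems.
We call $P_0$ a \emph{fold point} of $K$ if $DK(P_0)\neq0$ and there are $e_1,e_2\in\R^n$ such that, at $P_0$,
\begin{equation}\label{eq:fold}
\begin{gathered}
 DK\cdot e_1=DK\cdot e_2=D^2K[e_1,e_1]=D^2K[e_1,e_2]=0,\\
 D^2K[e_2,e_2]\neq0,\qquad D^3K[e_1,e_1,e_1]\neq0.
\end{gathered}
\end{equation}
For $n=3$, this is an ordinary parabolic point of a level surface.

\begin{theorem}\label{thm:fold}
Assume $n\geq3$, and let $K\in C^\infty(\R^n)$ be coercive and have a fold point.
Then there are $V\in\Lip(\T^n)$ of arbitrarily small supremum norm, a datum $g$, and $C,\eps_0>0$ such that
\[
 \cE(\eps)\geq C^{-1}\eps^{1/3}|\log\eps|^{-4/3}\qquad(0<\eps\leq\eps_0).
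\]
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $K\in C^2(\R^n)$ be coercive, and assume that
\begin{equation}\label{eq:Q}
 D^2K(p)[\xi,\xi]>0\qquad\text{whenever }\xi\neq0\text{ and }DK(p)\cdot\xi=0.
\end{equation}
Then $\cE(\eps)\leq C\eps^{1/2}$ for all $V$ and $g$, with $C=C(K,V,\|Dg\|_{L^\infty})$.
\end{theorem}

For example, $\theta(K)=1/2$ for $K(p)=\log(1+|p|^2)$ and $n\geq2$.
For $n\geq3$, we have $\theta(K)=1/3$ for the polynomials $(|p|^2-1)^2+a\cdot p$ with $a\neq0$, and for $F(p_1)+p_2^2+\dots+p_n^2$ with any smooth, coercive, nonconvex $F$; see Appendix \ref{appendix}.

Tran and Yu \cite[Theorem 1.2]{TY} obtained the rate $O(\eps)$ for $K(p)=||p|-1|$ when $\max V-\min V\geq1$, and asked whether it persists for smaller oscillations.
It does not.

\begin{theorem}\label{thm:TYex}
Assume $n\geq2$ and $K(p)=||p|-1|$.
Then $\cE(\eps)=O(\eps^{1/2})$ for all $V$ and $g$.
Moreover, \eqref{eq:half} holds for some $g$ and some trigonometric polynomial $V$ of arbitrarily small supremum norm.
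\end{theorem}

\subsection{Relevant literature}
The exponent $1/3$ is due to Capuzzo-Dolcetta and Ishii \cite{CDI}.
In the convex case, after \cite{MTY,Coop1}, Tran and Yu used a lemma of Burago \cite{Burago} to prove the following statement, on which both of our upper bounds rest \cite[Theorem 1.1]{TY}.
Let $G(z,p)$ be continuous, periodic in $z$, and convex and coercive in $p$.
Let $S_t$ and $\ol S_t$ be the solution operators of $w_t+G(z,Dw)=0$ and of its effective equation.
Then, for bounded Lipschitz $\varphi$,
\begin{equation}\label{eq:TY}
 \|S_t\varphi-\ol S_t\varphi\|_{L^\infty}\leq C(G,\|D\varphi\|_{L^\infty})\qquad(t\geq0).
\end{equation}

Cooperman \cite{Coop2} gave nonconvex examples with error of order $\eps^{1/2}$.
In \cite{JSTY}, the optimal exponent for general Lipschitz Hamiltonians was shown to be $1/2$ for $n=1$ and $1/3$ for $n\geq2$.
In both papers, the momentum dependence is designed for the purpose and changes from point to point.
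We borrow an idea from each.
The use of two parallel lanes, with a fixed cost for changing lane, comes from \cite{Coop2}.
The interlaced tents and the concave quadratic profile in Section \ref{ss:tents} come from \cite[Section 3]{JSTY}.
Our task is to produce such lanes from a given $K$ by the potential alone.
\begin{itemize}
\item For Theorem \ref{thm:nonconvex}, two closed characteristics with different periods create a corner of $\Hbar$. Nonconvexity supplies a shock whose chord touches that corner.
\item For Theorem \ref{thm:fold}, the corrector of a lane has a kink whose position moves with the energy level. This allows us to prescribe the effective Hamiltonian of the lane by solving a Volterra equation.
\end{itemize}
The description of one-dimensional nonconvex correctors by jumps between monotone branches is known; see \cite{ATY}.
Theorems \ref{thm:nonconvex} and \ref{thm:upper} also settle \cite[Open Problem 1.1]{JSTY} for the smooth separable Hamiltonians satisfying \eqref{eq:Q} in dimension $n\geq2$.

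\subsection{Open problems}
In the plane, Section \ref{sec:fold} gives $\theta(K)=1/3$ on a nonempty open set of kinetic energies, but not the full classification.

\begin{Op}
Does Theorem \ref{thm:tri} hold for $n=2$?
\end{Op}

\begin{Op}
The radial double well $(|p|^2-1)^2$ has no fold point and does not satisfy \eqref{eq:Q}.
By Theorem \ref{thm:nonconvex}, its exponent lies in $[1/3,1/2]$. Is it $1/2$?
\end{Op}

\subsection*{Organization of the paper}
Section \ref{sec:lanes} contains the two lemmas shared by all lower bounds.
Theorems \ref{thm:nonconvex}, \ref{thm:fold}, \ref{thm:upper} and \ref{thm:TYex} are proved in Sections \ref{sec:nonconvex}, \ref{sec:fold}, \ref{sec:upper} and \ref{sec:TYex}, respectively.
Theorem \ref{thm:tri} is deduced in Appendix \ref{appendix}.
All differential inequalities are meant in the viscosity sense.

\section{Potentials with two lanes}\label{sec:lanes}

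\subsection{Reduction to the plane}
A \emph{section} of $K$ is a function
\begin{equation}\label{eq:section}
 k(p,q)=A^{-1}\bigl(K(P_0+pE_1+qE_2)-B\bigr),\qquad(p,q)\in\R^2,
\end{equation}
where $A\neq0$, $B\in\R$, $P_0\in\R^n$, and $E_1,E_2\in\Q^n$ are linearly independent.
Let $W(x,y)$ be Lipschitz, with integer periods in $x$ and $y$.
One of $\pm k$ is coercive, so the cell problems for $k+W$ have Lipschitz solutions.
We write $\kbar$ for the effective Hamiltonian.
With $\varsigma=\operatorname{sign}A$ and a suitable positive integer $N$, the potential
\begin{equation}\label{eq:V}
 V(z)=A\,W(\varsigma NE_1\cdot z,\varsigma NE_2\cdot z)
\end{equation}
is $\Z^n$-periodic.

\begin{lemma}\label{lem:transfer}
Let $I$ be a compact interval, and let $\la$ be an affine function with slope $\la'$ such that $\kbar(c,0)\geq\la(c)$ for $c\in I$.
Put
\[
 \ol w(x,t)=\max_{c\in I}\{cx-\la(c)t\}.
\]
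There are a datum $g$ and a constant $C$ with the following property.
Suppose that $w$ is a Lipschitz subsolution of
\begin{equation}\label{eq:planar}
 w_t+k(Dw)+W=0
\end{equation}
in $\R^2\times(0,T)$, that $w\leq\ol w$ at $t=0$, and that $w-\ol w\geq D>0$ at $(x,y,t)=(\la'T,0,T)$.
Then, for the potential \eqref{eq:V}, $\cE(\eps)\geq\eps D/C$ whenever $\eps\leq1/(CT)$.
\end{lemma}

\begin{proof}
Set
\[
 \mathcal Tw(z,t)=P_0\cdot z-Bt+\varsigma N^{-1}w(\varsigma NE_1\cdot z,\varsigma NE_2\cdot z,N|A|t).
\]
Then $(\mathcal Tw)_t+K(D\mathcal Tw)+V=A(w_t+k(Dw)+W)$.
Hence $\mathcal T$ preserves sub- and supersolutions if $A>0$ and exchanges them if $A<0$.
In particular, $\Hbar(P_0+cE_1)=B+A\kbar(c,0)$.
So $\mathcal T\ol w$ is a supersolution of the effective equation if $A>0$, and a subsolution if $A<0$.

First use the positively $1$-homogeneous datum $g_0=\mathcal T\ol w(\cdot,0)$.
By comparison,
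\[
 \varsigma(u^\eps-u)(z,t)\geq\varsigma\eps\,(\mathcal Tw-\mathcal T\ol w)(z/\eps,t/\eps)\qquad(N|A|t\leq\eps T).
\]
Choose $z_0$ with $\varsigma NE_1\cdot z_0=\la'$ and $E_2\cdot z_0=0$.
At $(z,t)=\eps T(z_0,1/(N|A|))$, the right side is at least $\eps D/N$.
If $\eps T\leq N|A|$, this point lies in a fixed compact subset of $\R^n\times[0,1]$.
The gradients of the solutions are bounded independently of $\eps$, and so is the speed of propagation.
We may therefore replace $g_0$ by $g=\max\{-R,\min\{g_0,R\}\}$ with a fixed large $R$.
\end{proof}

\subsection{The cell problems}
Suppose that $b,d,r>0$ satisfy
\begin{equation}\label{eq:box}
 k\leq b\ \text{ on }Q=[-d,d]^2,\qquad k(p,\pm r)\geq5b\ \text{ for }|p|\leq d.
\end{equation}
Fix $y_0\in(0,1]$ and an integer $Y\geq7+1/d$.
The two \emph{lanes} are
\[
 \Sigma_i=\{(x,y):\dist(y,iY+2Y\Z)\leq y_0\},\qquad i=0,1.
\]
A Lipschitz function $W$ is \emph{admissible} if it has periods $1$ in $x$ and $2Y$ in $y$, if $|W|\leq4b$, and if $W\leq-2b$ outside the interior of $\Sigma_0\cup\Sigma_1$.
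We write $W_i(x,y)=W(x,y+iY)$ on $\Sigma=\R\times[-y_0,y_0]$.

Let $|\mu|\leq b$.
We say that lane $i$ \emph{carries} $(c,\mu)$ if there are a Lipschitz function $\psi$ on $\Sigma$ and $\gamma\in C^1(\T)$ with $|\gamma|<y_0$ such that the following hold.
\begin{enumerate}
\item[(L1)] The function $\psi-cx$ is $1$-periodic in $x$, $D\psi\in Q$ a.e., and $k(D\psi)+W_i\leq\mu$ in the interior of $\Sigma$.
\item[(L2)] The trace $a(x)=\psi(x,\gamma(x))$ satisfies $\|a'\|_{L^\infty}+r\|\gamma'\|_{L^\infty}\leq d$ and
\[
 k(\xi-q\gamma'(x),q)+W_i(x,\gamma(x))\geq\mu\qquad(x\in\R,\ \xi\in D^-a(x),\ |q|\leq r).
\]
\end{enumerate}

\begin{lemma}\label{lem:glue}
Let $W$ be admissible, and suppose that lane $i$ carries $(c,\mu)$.
Then $\kbar(c,0)\geq\mu$.
Moreover, there is a periodic Lipschitz function $\chi$ such that
\begin{equation}\label{eq:chi}
 0\leq\chi\leq1+4d,\qquad\chi\geq1\text{ on }\Sigma_i,\qquad\chi=0\text{ on }\Sigma_{1-i},
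\end{equation}
and $k((c,0)+D\chi)+W\leq\mu$ in $\R^2\setminus\Sigma_{1-i}$.
\end{lemma}

\begin{proof}
Let $\Psi=a(x)+r\dist(y-iY-\gamma(x),2Y\Z)$.
Every element of $D^-\Psi$ has the form $(\xi-q\gamma',q)$ with $\xi\in D^-a(x)$ and $|q|\leq r$, and $|q|=r$ unless the distance vanishes.
Where it vanishes, (L2) gives $k(D\Psi)+W\geq\mu$.
Elsewhere, \eqref{eq:box} gives $k(D\Psi)+W\geq5b-4b\geq\mu$.
As $\Psi-cx$ is periodic, $\kbar(c,0)\geq\mu$.

Since $|c|\leq d$, the oscillation of $\chi=\psi-cx$ on $\Sigma$ is at most $4d$.
Add a constant so that $1\leq\chi\leq1+4d$, and set
\[
 \chi(x,y)=\bigl(\chi(x,\pm y_0)-d(|y|-y_0)\bigr)_+\qquad(y_0\leq\pm y\leq Y).
\]
This vanishes for $|y|\geq Y-2$.
Extend it with period $2Y$ and translate by $iY$.
Then \eqref{eq:chi} holds, and all test gradients of $cx+\chi$ lie in the convex set $Q$.
In the interior of $\Sigma_i$ we use (L1).
At the remaining points outside $\Sigma_{1-i}$, we have $k+W\leq b-2b\leq\mu$.
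\end{proof}

\section{The nonconvex case}\label{sec:nonconvex}

\subsection{Choice of a section}
For a smooth function $k$ of $Z=(p,q)$, put
\[
 Dk^\perp=(-k_q,k_p),\qquad\mathcal C=D^2k[Dk^\perp,Dk^\perp].
\]
Near a point where $k_p>0$ and $\mathcal C>0$, define
\[
 m=k,\qquad\sigma=k_q/k_p,\qquad L=p+\sigma q.
\]
Since $D\sigma\cdot Dk^\perp=\mathcal C/k_p^2$, the pair $(m,\sigma)$ is a system of local coordinates.
We regard $L$ as a function of $(m,\sigma)$.
From $dL=dm/k_p+q\,d\sigma$ we get
\begin{equation}\label{eq:L}
 L_m=1/k_p>0,\qquad Z=(L-\sigma L_\sigma,L_\sigma),\qquad L_{\sigma\sigma}=k_p^3/\mathcal C>0.
\end{equation}
So $(L,\sigma)$ are local coordinates too, and we define $\Theta$ by $L_m=\Theta(L,\sigma)$.

We call a section $k$ \emph{good} if it is smooth near the origin and
\begin{enumerate}
\item[(G1)] $k(0)=k_q(0)=0$, $k_p(0)>0$, and $k_{qq}(0)>0$;
\item[(G2)] $D^2\Theta(0,0)\neq0$;
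\item[(G3)] $k(c_\pm,0)<k_p(0)c_\pm$ for some $c_-<0<c_+$.
\end{enumerate}

\begin{lemma}\label{lem:good}
If $n\geq2$, every smooth, coercive, nonconvex $K$ has a good section.
\end{lemma}

\begin{proof}
The Hessian of $K$ is negative in some rational direction at some point.
So there is a coercive nonconvex section $k$.

\smallskip\noindent\emph{Step 1. The set $O=\{\det D^2k<0\}$ is not empty.}
If $\xi$ is a small regular value of $Dk$, then $k-\xi\cdot Z$ has a nondegenerate local minimum.
Thus the graph of $k$ has positive Gauss curvature somewhere.
By Sacksteder's theorem \cite{Sack}, a complete smooth surface in $\R^3$ whose curvature is nonnegative and somewhere positive bounds a convex set.
If $O$ were empty, $k$ would be convex or concave, and it is neither.

\smallskip\noindent\emph{Step 2. The function $\mathcal C$ does not vanish identically on $O$.}
Suppose that it does.
Near a regular point in $O$, the level curves of $k$ are then straight.
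After a rotation, they are given by $p=\alpha(m)+\beta(m)q$.
Hence $k_p=1/(\alpha'+\beta'q)$, $k_q=-\beta k_p$, and $\det D^2k=-(\beta')^2k_p^4$.
Therefore
\[
 \frac{\det D^2k}{|Dk|^4}=-\frac{(\beta')^2}{(1+\beta^2)^2}
\]
is locally constant along level curves in $O$.
By Sard's theorem, some component of a regular level set meets $O$.
By the constancy just shown, it cannot leave $O$.
It is then a closed curve of zero curvature, which is impossible.

\smallskip\noindent\emph{Step 3.}
Replacing $k$ by $-k$ if necessary, we have a point of $O$ with $\mathcal C>0$.
A negative direction of $D^2k$ at this point is transversal to the level curve.
So, after a rational linear change of variables, the open set
\[
 \Omega=\{k_p>0,\ k_{pp}<0,\ \mathcal C>0\}
\]
is not empty.
We claim that $D^2\Theta\neq0$ somewhere in $\Omega$.
Otherwise, $1/k_p=\alpha L+\beta_1+\beta_2\sigma$ on a component $\Omega'$ of $\Omega$, with constant coefficients.
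This says that
\[
 Dk\cdot X=1\quad\text{in }\Omega',\qquad X(Z)=\alpha Z+(\beta_1,\beta_2).
\]
Differentiating gives $(X\cdot D)Dk=-\alpha Dk$ and $(X\cdot D)D^2k=-2\alpha D^2k$.
Along an orbit of $X$, the derivatives $Dk$ and $D^2k$ are thus multiplied by $e^{-\alpha t}$ and $e^{-2\alpha t}$.
Consequently, an orbit starting in $\Omega'$ stays there for all $t\in\R$.
On it, $k$ increases at unit speed, so $k$ is unbounded both above and below.
This contradicts the coercivity of one of $\pm k$.

Since $\sigma$ is a local coordinate, there is $Z_0\in\Omega$ at which $D^2\Theta\neq0$ and $\sigma=\sigma_0$ is rational.
Consider the section $k(Z_0+(p-\sigma_0q,q))-k(Z_0)$.
It satisfies (G1).
The substitution leaves $k_p$ and $k_{pp}$ unchanged and transforms $(L,\sigma)$ by an invertible affine map.
This gives (G2), and $k_{pp}(0)<0$ gives (G3).
\end{proof}

\subsection{Construction of the potential}
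Let $k$ be a good section.
Choose $r$ so that $k$ is smooth and $k_{qq}>0$ near $\{0\}\times[-r,r]$.
Take any $b\in(0,1/3)$ so small that
\begin{equation}\label{eq:b}
 k(0,\pm r)>5b,\qquad k(c_\pm,0)+5b<k_p(0)c_\pm.
\end{equation}
Then choose $d$ so that \eqref{eq:box} holds, and put $y_0=\sqrt{3b}$.
Fix a smooth admissible $W^*$ with $W^*_0=W_1^*=-y^2$ and $-7b/2\leq W^*\leq-3b$ outside the lanes.
Every smooth $W$ with the same periods and $|W-W^*|\leq b/2$ is admissible.

\begin{lemma}\label{lem:orbit}
Let $W$ be $C^3$-close to $W^*$, let $\mu$ be small, and let $i\in\{0,1\}$.
The equation
\begin{equation}\label{eq:EL}
 \frac{d}{dx}L_\sigma+L_m\,\partial_yW_i(x,\gamma)=0,\qquad(m,\sigma)=(\mu-W_i(x,\gamma),\gamma'),
\end{equation}
has a unique small solution $\gamma\in C^2(\T)$, which is a $C^1$ function of $(W,\mu)$.
Lane $i$ carries $(f_i(\mu),\mu)$, where
\begin{equation}\label{eq:fi}
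 f_i(\mu)=\int_0^1L\,dx,\qquad f_i'(\mu)=\int_0^1L_m\,dx>0.
\end{equation}
\end{lemma}

\begin{proof}
For $(W,\mu)=(W^*,0)$, the function $\gamma=0$ is a solution.
The linearization there is $L_{\sigma\sigma}(0)\gamma''-2L_m(0)\gamma$, which is invertible from $C^2(\T)$ to $C(\T)$ by \eqref{eq:L}.
The first assertion follows from the implicit function theorem.
Since \eqref{eq:EL} is the Euler--Lagrange equation of $\int_0^1L\,dx$, the formula for $f_i'$ follows.

With $L$ and its derivatives evaluated along $\gamma$, put
\[
 \psi(x,y)=\int_0^xL\,dx'+L_\sigma\,(y-\gamma(x)).
\]
Then $D\psi=Z(x)+((L_\sigma)'(y-\gamma),0)$, where $Z(x)$ is given by \eqref{eq:L}.
The quantities $Z$, $(L_\sigma)'$, $L$ and $\gamma'$ are small, so the size conditions in (L1) and (L2) hold.
For fixed $x$, the function $y\mapsto k(D\psi)+W_i$ equals $\mu$ at $y=\gamma(x)$, and its derivative vanishes there by \eqref{eq:EL}.
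Its second derivative is close to $-2$ on $[-y_0,y_0]$.
This proves (L1).
The function $q\mapsto k(L-q\sigma,q)$ is convex on $[-r,r]$ and has a critical point at $q=L_\sigma$, with value $m$.
This proves (L2).
\end{proof}

\begin{lemma}\label{lem:cross}
There are trigonometric polynomials $W$, arbitrarily close to $W^*$ in $C^3$, for which $f_0-f_1$ has a simple zero $\mu_*$ arbitrarily close to $0$.
\end{lemma}

\begin{proof}
By (G2), there is $\xi\in\R^2$ with $D^2\Theta(0)[\xi,\xi]\neq0$.
For small $\varrho>0$, define $(m(x),\sigma(x))$ by $(L,\sigma)=\varrho\,\xi\sin2\pi x$.
Then $\gamma(x)=\int_0^x\sigma$ is periodic.
Keep $W_0=-y^2$, and set
\[
 W_1=-m(x)-\frac{(L_\sigma)'}{L_m}(y-\gamma)-(y-\gamma)^2.
\]
After a cutoff outside lane $1$, this defines a smooth $W=W^*+O(\varrho)$ in $C^3$.
The curve $\gamma$ solves \eqref{eq:EL} for $i=1$ and $\mu=0$.
Thus $f_0(0)=f_1(0)=0$, whereas
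\[
 f_1'(0)-f_0'(0)=\int_0^1\Theta(\varrho\,\xi\sin2\pi x)\,dx-\Theta(0)
 =\frac{\varrho^2}4D^2\Theta(0)[\xi,\xi]+o(\varrho^2)\neq0.
\]
By Lemma \ref{lem:orbit}, $f_i$ and $f_i'$ depend continuously on $W$.
So the simple zero survives when $W$ is approximated in $C^3$ by a trigonometric polynomial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonconvex}}
In view of Lemma \ref{lem:good}, it suffices to prove the following.

\begin{proposition}\label{prop:half}
If a locally Lipschitz coercive $K$ has a good section, then the conclusion of Theorem \ref{thm:nonconvex} holds for $K$.
\end{proposition}

\begin{proof}
Take $W$ from Lemma \ref{lem:cross}.
The potential \eqref{eq:V} is a trigonometric polynomial with $|V|\leq4b|A|$, and $b$ is as small as we like.
Let $c_*=f_0(\mu_*)$ and $\la_i=f_i^{-1}$.
Let $\la$ be the affine function with $\la(c_*)=\mu_*$ and slope $\la'=\frac12(\la_0'(c_*)+\la_1'(c_*))$.
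By Lemmas \ref{lem:glue} and \ref{lem:orbit},
\[
 \kbar(c,0)\geq\max\{\la_0(c),\la_1(c)\}>\la(c)\qquad\text{for $c\neq c_*$ near $c_*$}.
\]
If $W$ is close to $W^*$ and $\mu_*$ is close to $0$, then $\la(c_\pm)$ is close to $k_p(0)c_\pm$.
Since $\kbar\leq k+4b$, \eqref{eq:b} gives $\kbar(c_\pm,0)<\la(c_\pm)$.
Hence there are $p_-<c_*<p_+$ with
\[
 \kbar(\cdot,0)\geq\la\ \text{ on }I=[p_-,p_+],\qquad\kbar(p_\pm,0)=\la(p_\pm).
\]
Let $v_\pm\geq0$ be correctors at $(p_\pm,0)$, and put $\rho=\min_\pm|p_\pm-c_*|$.

Let $\kappa=\frac14|\la_0'(c_*)-\la_1'(c_*)|$.
For small $\delta\in(0,\rho/2)$, we can label $\{c_0,c_1\}=\{c_*-\delta,c_*+\delta\}$ so that $\la_i(c_i)\leq\la(c_i)-\kappa\delta$.
Let $\chi_i$ be given by Lemma \ref{lem:glue} for lane $i$ and the pair $(c_i,\la_i(c_i))$.
Define
\[
 \Phi_i=c_ix-(\la(c_i)-\kappa\delta)t+\chi_i,\qquad
 \Phi_\pm=p_\pm x-\la(p_\pm)t+v_\pm,
\]
and $w=\max\{\Phi_0,\Phi_1,\Phi_-,\Phi_+\}$.
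The functions $\Phi_\pm$ solve \eqref{eq:planar}, and $\Phi_i$ is a subsolution outside $\Sigma_{1-i}$.

Suppose that $w=\Phi_i$ at a point with $(x,y)\in\Sigma_{1-i}$, and write $\zeta=x-\la't$.
There, $\chi_i=0$ and $\chi_{1-i}\geq1$.
The inequalities $\Phi_i\geq\Phi_\pm$ and $\Phi_i\geq\Phi_{1-i}$ give, respectively,
\[
 \delta|\zeta|+\kappa\delta t\geq\rho|\zeta|,\qquad2\delta|\zeta|\geq1.
\]
Together they force $t\geq\rho/(4\kappa\delta^2)$.
Therefore $w$ is a subsolution up to the time $T=\rho/(8\kappa\delta^2)$.

At $t=0$, we have $w\leq\ol w+C_1$ with $C_1$ independent of $\delta$.
At $(\la'T,0,T)$, we have $w-\ol w\geq\kappa\delta T=\rho/(8\delta)$.
Apply Lemma \ref{lem:transfer} to $w-C_1$, with $\delta$ a large fixed multiple of $\eps^{1/2}$.
This yields \eqref{eq:half}.
\end{proof}

\section{The non-quasiconvex case}\label{sec:fold}

\subsection{Initial constructions}
Let $P_0$ be a fold point, and let $\varsigma$ be the sign of $D^2K[e_2,e_2]$.
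Rescale $e_1,e_2$ and choose $\nu\in\R^n$ so that
\[
 \varsigma D^2K[e_2,e_2]=\varsigma D^3K[e_1,e_1,e_1]=2,\qquad\varsigma DK\cdot\nu=1.
\]
In \eqref{eq:section}, take $E_1=\tau e_1-\tau^3\nu$, $E_2=\tau^{3/2}e_2$, $A=\varsigma\tau^3$ and $B=K(P_0)$.
By Taylor's formula, as $\tau\to0^+$ the resulting function converges in $C^3_{\rm loc}$ to
\[
 k_0(p,q)=\frac{p^3}3-p+q^2.
\]
After a rational approximation of $E_1$ and $E_2$, we obtain a section $k$, with $|A|$ arbitrarily small, that is as close as we wish to $k_0$ in $C^3([-4,4]\times[-10,10])$.
The rest of this section uses only this closeness.
So it also applies when $n=2$ and $K$ itself is close to $k_0$ on this rectangle.

Condition \eqref{eq:box} holds with $d=3$, $b=16$, $r=10$. We take $y_0=1/20$.
For $|p|\leq3$, let
\[
 k_1(p)=\min_{|q|\leq r}k(p,q)=k(p,s(p)).
\]
Then $\|s\|_{C^1}\leq1/10$, $Dk(p,s(p))=(k_1'(p),0)$, and $k_1'$ is $C^2$-close to $p^2-1$.
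So $k_1$ has two critical points, both nondegenerate: a local maximum $m_1\approx2/3$ at $p_1\approx-1$, and a local minimum $m_2\approx-2/3$ at $p_2\approx1$.
Denote the inverses of its increasing branches by
\[
 \pi_-:[-2,m_1]\to[-5/2,p_1],\qquad\pi_+:[m_2,2]\to[p_2,5/2].
\]
On each branch, $k_1'$ is comparable to the distance to the critical endpoint.
Hence, if $\alpha$ and $\beta$ lie on the same branch,
\begin{equation}\label{eq:branch}
 |\alpha-\beta|\bigl(|k_1'(\alpha)|+|\alpha-\beta|\bigr)\leq C|k_1(\alpha)-k_1(\beta)|.
\end{equation}

\subsection{A one-dimensional inverse problem}
Let $\omega\in L^\infty(-1,1)$ with $|\omega|\leq1/2$.
We define a periodic function $M=M_\omega(x)$ as follows.
It first decreases from $1$ to $-1$ with $|dx/dM|=(1+\omega(M))/4$, and then increases back to $1$ with $dx/dM=(1-\omega(M))/4$.
Its period is $1$, and $|M'|\leq8$.

For $|\mu|\leq1/10$, put $m(x)=\mu+M(x)$.
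Let $x_1$ be a point at which $m$ decreases through $m_1$, let $x_2$ be the next point at which it increases through $m_2$, and let $x_{j+2}=x_j+1$ for $j\in\Z$.
Define a Lipschitz function $a$ by
\[
 a'=\pi_-(m)\ \text{ on }(x_j,x_{j+1})\text{ for odd }j,\qquad
 a'=\pi_+(m)\ \text{ on }(x_j,x_{j+1})\text{ for even }j.
\]
At $x_1$, the slope jumps down from $\pi_+(m_1)$ to $p_1$, and $k_1\leq m_1$ between these values.
At $x_2$, it jumps up from $\pi_-(m_2)$ to $p_2$, and $k_1\geq m_2$ between these values.
Thus $a$ is a viscosity solution of
\begin{equation}\label{eq:1D}
 k_1(a')-M=\mu.
\end{equation}
Let $f_\omega(\mu)=\int_0^1a'\,dx$ be its mean slope.
For $\omega=0$, changing variables from $x$ to $m$ gives
\[
 f_0'(\mu)=\tfrac12\bigl(\pi_+(\mu+1)-\pi_-(\mu-1)\bigr)>0.
\]

\begin{lemma}\label{lem:volterra}
If $\mu_0>0$ is small, every Lipschitz function $f$ on $[-\mu_0,0]$ with $f(0)=f_0(0)$ and $|f'-f_0'|\leq1/4$ equals $f_\omega$ there, for some $\omega$ with $|\omega|\leq1/2$.
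\end{lemma}

\begin{proof}
Let $\Delta=\pi_+-\pi_-$ on $[m_2,m_1]$.
Then $\Delta'$ is integrable and $\Delta(m_1)\geq5/2$.
We take $\mu_0$ so small that $\int_{m_1-\mu_0}^{m_1}|\Delta'|\leq1/2$.
At equal values of $m$, the slope $a'$ on the increasing part of $M$ exceeds that on the decreasing part by $\Delta(m)$ if $m_2<m<m_1$, and the two slopes agree otherwise.
Let $\omega$ be supported in $[m_1,m_1+\mu_0]$, and write $\tilde\omega(\xi)=\omega(m_1-\xi)$.
Then, for $-\mu_0\leq\mu\leq0$,
\[
 f_\omega(\mu)=f_0(\mu)-\frac14\int_\mu^0\tilde\omega(\xi)\Delta(m_1+\mu-\xi)\,d\xi.
\]
So $f_\omega=f$ is equivalent to
\[
 \Delta(m_1)\tilde\omega(\mu)-\int_\mu^0\tilde\omega(\xi)\Delta'(m_1+\mu-\xi)\,d\xi=4(f'-f_0')(\mu)\qquad\text{a.e.}
\]
The integral operator has norm at most $1/2$ on $L^\infty(-\mu_0,0)$.
Hence there is a solution, and $|\tilde\omega|\leq1/2$.
\end{proof}

\subsection{Construction of the lanes}
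We next extend $a$ to a subsolution in a strip.
The natural candidate $a(x)+s(a'(x))y$ need not be Lipschitz, because $a'$ has jumps and square root singularities.
Averaging over a length $|y|$ on each branch removes this difficulty.

\begin{lemma}\label{lem:valley}
There is $C_*\geq1000$, independent of $\omega$ and $\mu$, such that a lane with potential
\[
 \max\{-M_\omega(x)-C_*|y|,\ -3b\}
\]
carries $(f_\omega(\mu),\mu)$ for every $|\mu|\leq1/10$.
\end{lemma}

\begin{proof}
Let $a_j\in C^1(\R)$ agree with $a$ on $[x_j,x_{j+1}]$ and be affine on the two remaining half-lines.
Then $a_j'$ stays on one branch, and $k_1(a_j')$ is $8$-Lipschitz.
Define
\[
 \psi_j(x,y)=a_j(x)+\int_x^{x+y}s(a_j'(\xi))\,d\xi.
\]
With $\alpha=a_j'(x)$ and $\beta=a_j'(x+y)$, we have
\[
 D\psi_j=(\alpha,s(\alpha))+(s(\beta)-s(\alpha))(1,1)\in Q.
\]
Taylor's formula and \eqref{eq:branch} give
\begin{equation}\label{eq:psij}
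 k(D\psi_j)\leq k_1(\alpha)+C|\alpha-\beta|\bigl(|k_1'(\alpha)|+|\alpha-\beta|\bigr)\leq k_1(a_j'(x))+C|y|.
\end{equation}

The two branches are separated, so $|\partial_x(\psi_j-\psi_{j-1})|\geq1\geq|\partial_y(\psi_j-\psi_{j-1})|$.
Therefore $\{\psi_j=\psi_{j-1}\}$ is a curve $x=X_j(y)$ with $|X_j(y)-x_j|\leq|y|$.
As $x_{j+1}-x_j\geq1/8$, these curves are disjoint in $\Sigma$.
Set $\psi=\psi_j$ for $X_j(y)\leq x\leq X_{j+1}(y)$.
Then $\psi(x,0)=a(x)$, and $\psi-f_\omega(\mu)x$ is periodic in $x$.
We claim that
\begin{equation}\label{eq:valley}
 k(D\psi)\leq m(x)+C|y|.
\end{equation}
Off the curves, this follows from \eqref{eq:psij}.
Near a curve with $j$ even, $\psi=\max\{\psi_{j-1},\psi_j\}$, and no test function touches $\psi$ from above on the curve.

Near a curve with $j$ odd, $\psi=\min\{\psi_{j-1},\psi_j\}$.
On the curve, $D^+\psi$ is the segment from $D\psi_j$ to $D\psi_{j-1}$.
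Let
\[
 Z_0=(p_1,s(p_1)),\qquad Z_1=(\pi_+(m_1),s(\pi_+(m_1))),\qquad Z_t=(1-t)Z_0+tZ_1.
\]
By \eqref{eq:branch}, $D\psi_j=Z_0+O(|y|^{1/2})$ and $D\psi_{j-1}=Z_1+O(|y|)$ on the curve.
Since $Dk(Z_0)=0$, we have $|Dk(Z_t)|\leq Ct$.
The function $t\mapsto k(Z_t)-m_1$ has a double zero at $0$ and a zero at $1$.
Its third derivative is close to $54$, the value for $k_0$.
Hence $k(Z_t)\leq m_1-8t^2(1-t)$ for $0\leq t\leq1$, and
\begin{align*}
 k\bigl((1-t)D\psi_j+tD\psi_{j-1}\bigr)
 &\leq m_1-8t^2(1-t)+Ct(1-t)|y|^{1/2}+C|y|\\
 &\leq m_1+C'|y|.
\end{align*}
As $|m(x)-m_1|\leq8|y|$ on the curve, \eqref{eq:valley} follows.

Take $C_*$ larger than the constant in \eqref{eq:valley}.
Where the potential equals $-3b$, the inequality in (L1) follows from $D\psi\in Q$.
Elsewhere it follows from \eqref{eq:valley}.
Finally, (L2) holds with $\gamma=0$, by \eqref{eq:1D} and $k(\xi,q)\geq k_1(\xi)$.
\end{proof}

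\subsection{Proof of Theorem \ref{thm:fold}}\label{ss:tents}
Fix $\mu_0\leq1/10$ as in Lemma \ref{lem:volterra}, so small that $|f_0'-f_0'(0)|\leq1/8$ on $[-\mu_0,0]$.
Let
\[
 \la(c)=\frac{c-f_0(0)}{f_0'(0)},\qquad I=\la^{-1}([-\mu_0,0])=:[c_*,c_*+\rho].
\]
For $j\geq1$ and $0\leq l\leq2^j$, put
\[
 \delta_j=\frac{\rho\,2^{-j}}{j(j+1)},\qquad c_{j,l}=c_*+\frac\rho{j+1}+l\delta_j.
\]
Following \cite{JSTY}, we introduce two interlaced families of tents,
\[
 h_i(c)=\kappa\sum_{j\geq1}\ \sum_{\substack{0<l<2^j\\ l\equiv i\ (\mathrm{mod}\ 2)}}\bigl(\delta_j-2|c-c_{j,l}|\bigr)_+,\qquad i=0,1.
\]
These functions are $2\kappa$-Lipschitz, vanish at the endpoints of $I$, and satisfy $\min\{h_0,h_1\}=0$.
For small $\kappa>0$, the function $\la-h_i$ maps $I$ bijectively onto $[-\mu_0,0]$, and its inverse satisfies the hypotheses of Lemma \ref{lem:volterra}.
Let $\omega_i$ be the resulting function.
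Use Lemma \ref{lem:valley} with $\omega_i$ to define $W_i$, and set $W=-3b$ outside the lanes.
Since $C_*\geq1000$, $W$ is Lipschitz and admissible.
Lane $i$ carries $(c,\la(c)-h_i(c))$ for every $c\in I$.
By Lemma \ref{lem:glue}, $\kbar(\cdot,0)\geq\la$ on $I$.
Denote the functions provided by that lemma by $\chi_{i,c}$.

Fix $j$, and write $J=2^j$, $\eta=\kappa\delta_j$, $c_l=c_{j,l}$, and $R_l=4\eta\,l(J-l)/J^2$.
Let $w$ be the maximum of
\[
 \Phi_{i,l}=c_lx-(\la(c_l)-R_l)t+\chi_{i,c_l}
\]
over all pairs $(i,l)$ with $l\equiv i\pmod2$ or $l\in\{0,J\}$.
For these pairs $R_l\leq h_i(c_l)$, so $\Phi_{i,l}$ is a subsolution of \eqref{eq:planar} outside $\Sigma_{1-i}$.
On $\Sigma_{1-i}$, \eqref{eq:chi} gives $\Phi_{i,l}\leq\Phi_{1-i,l}-1$ for $l\in\{0,J\}$, and
\[
 \Phi_{i,l}\leq\tfrac12\bigl(\Phi_{1-i,l-1}+\Phi_{1-i,l+1}\bigr)-1+\frac{4\eta t}{J^2}\qquad(0<l<J).
\]
Up to the time $T_j=J^2/(8\eta)$, the function $\Phi_{i,l}$ therefore does not attain the maximum on $\Sigma_{1-i}$, and $w$ is a subsolution.

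We have $w\leq\ol w+1+4d$ at $t=0$.
Taking $l=J/2$ shows that $w-\ol w\geq\eta T_j=4^j/8$ at $(\la'T_j,0,T_j)$.
Note that $T_j$ is comparable to $8^jj^2$.
Given a small $\eps$, take the largest $j$ with $\eps\leq1/(CT_j)$.
Then $8^j\geq C^{-1}\eps^{-1}|\log\eps|^{-2}$, and Lemma \ref{lem:transfer} gives
\[
 \cE(\eps)\geq C^{-1}\eps\,4^j\geq C^{-1}\eps^{1/3}|\log\eps|^{-4/3}.
\]
The proof is complete. \qed

\section{The quasiconvex case}\label{sec:upper}

\subsection{Convexification}
Assume \eqref{eq:Q}. By compactness, on any given ball the matrix
\begin{equation}\label{eq:exp}
 D^2e^{\Lambda K}=\Lambda e^{\Lambda K}(D^2K+\Lambda DK\otimes DK)
\end{equation}
is positive definite for large $\Lambda$.
The functions $u^\eps$ and $u$, and the correctors that determine $\Hbar$ on a ball containing the range of $Du$, involve $K$ only on a fixed ball.
Enlarge this ball so that it contains a minimum point of $K$.
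We may then modify $K$ outside it so that $e^{\Lambda K}$ is convex on $\R^n$ and grows quadratically.
Rescaling time, we assume $\Lambda=1$.
Now $G=e^H$ is convex in $p$, and its effective Hamiltonian is $e^{\Hbar}$.

We work with
\[
 U(z,t)=\eps^{-1}u^\eps(\eps z,\eps t),\qquad\ol U(z,t)=\eps^{-1}u(\eps z,\eps t).
\]
They are $R$-Lipschitz in $(z,t)$, with $R$ independent of $\eps$.
Put $\alpha_\pm=e^{\pm R}$ and $\ell(\alpha)=\alpha\log\alpha-\alpha$.
Then
\begin{equation}\label{eq:F}
 F(\mu):=\max_{\alpha_-\leq\alpha\leq\alpha_+}\{\alpha\mu-\ell(\alpha)\}\leq e^\mu,\qquad\text{with equality for }|\mu|\leq R.
\end{equation}
Fix $\tau\geq1$. For a function $w(z,t)$ and $t\geq\alpha_+\tau$, write
\[
 w^\sharp(z,t)=\max_{\alpha_-\leq\alpha\leq\alpha_+}\{w(z,t-\alpha\tau)-\tau\ell(\alpha)\}.
\]
Let $S$ and $\ol S$ be the solution operators for $e^H$ and $e^{\Hbar}$.

\begin{lemma}\label{lem:DPP}
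We have
\begin{align}
 S_\tau[U(\cdot,t)]&\leq U(\cdot,t+\alpha\tau)+\tau\ell(\alpha)&&(t\geq0,\ \alpha_-\leq\alpha\leq\alpha_+),\label{eq:super}\\
 U(\cdot,t)&\leq S_\tau[U^\sharp(\cdot,t)]&&(t\geq\alpha_+\tau).\label{eq:sub}
\end{align}
The same inequalities hold for $\ol U$ and $\ol S$.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, $\alpha U_t+G(z,DU)+\ell(\alpha)\geq0$. So \eqref{eq:super} follows by comparison.

Again by \eqref{eq:F}, $G(z,DU)\leq F(-U_t)$.
Let $\mathcal L$ be the Lagrangian of $G$, and let $\gamma\in C^1([0,\tau];\R^n)$ with $\gamma(0)=0$.
Put $\varphi(z,t,s)=U(z+\gamma(s),t)$.
If $\phi$ touches $\varphi$ from above, then $\phi_s=\dot\gamma\cdot D_z\phi$ and $(D_z\phi,\phi_t)\in D^+U$.
Thus $\varphi$ is a subsolution of
\[
 \varphi_s=\mathcal L(z+\gamma(s),\dot\gamma(s))+F(-\varphi_t).
\]
Here $s$ is the evolution variable, and the speed of propagation in $t$ is at most $\alpha_+$.
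By the Hopf--Lax formula, the solution in $\{t\geq\alpha_+s\}$ with the same values at $s=0$ is
\[
 \max_{\alpha_-\leq\alpha\leq\alpha_+}\{U(z,t-\alpha s)-s\ell(\alpha)\}+\int_0^s\mathcal L(z+\gamma,\dot\gamma).
\]
Comparison gives $U(z+\gamma(\tau),t)\leq U^\sharp(z,t)+\int_0^\tau\mathcal L(z+\gamma,\dot\gamma)$.
Taking the infimum over $z$ and $\gamma$ with $z+\gamma(\tau)$ fixed, we obtain \eqref{eq:sub} from the optimal control formula.
The proof for $\ol U$ is identical.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
Let $D(t)=\sup_z(U^\sharp-\ol U)(z,t)$.
Take $t\geq2\alpha_+\tau$, $\alpha\in[\alpha_-,\alpha_+]$, and $t'=t-\alpha\tau$.
We use, in turn, \eqref{eq:sub}, the monotonicity of $S_\tau$, the estimate \eqref{eq:TY}, and \eqref{eq:super} for $\ol U$:
\begin{align*}
 U(\cdot,t')\leq S_\tau[U^\sharp(\cdot,t')]
 &\leq S_\tau[\ol U(\cdot,t')]+D(t')\\
 &\leq\ol S_\tau[\ol U(\cdot,t')]+C+D(t')
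 \leq\ol U(\cdot,t)+\tau\ell(\alpha)+C+D(t').
\end{align*}
Hence $D(t)\leq C+\max_\alpha D(t-\alpha\tau)$.
By the Lipschitz bounds, $|U^\sharp-U|\leq C\tau$, and $|U-\ol U|\leq C\tau$ for $t\leq2\alpha_+\tau$.
Each step of the recursion lowers $t$ by at least $\alpha_-\tau$, so
\[
 (U-\ol U)(\cdot,t)\leq C(\tau+t/\tau)\qquad(t\geq0).
\]
The argument is symmetric in $(U,S)$ and $(\ol U,\ol S)$, so $\ol U-U$ obeys the same bound.
Choose $\tau=\eps^{-1/2}$ and scale back. \qed

\section{The case $K(p)=||p|-1|$}\label{sec:TYex}

\begin{proof}[Proof of Theorem \ref{thm:TYex}]
\emph{The lower bound.}
Consider the section
\[
 k(p,q)=\tfrac12-K(P),\qquad P=(\tfrac12+p,\ p+q,\ 0,\dots,0).
\]
Near the origin $k=|P|-1/2$, and (G1) holds.
There, $(k_p-k_q,k_q)=k_p(1-\sigma,\sigma)$ is a unit vector.
So $\Theta=\sqrt{(1-\sigma)^2+\sigma^2}$, and (G2) holds.
Finally, $k_p(0)=1$ and $k(c,0)=-\sqrt2|c|+O(1)$, which gives (G3).
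Proposition \ref{prop:half} applies.

\smallskip\noindent\emph{Reduction to an obstacle problem.}
Assume $\max V=0$, and let $U$ be the rescaled solution, as in Section \ref{sec:upper}.
All problems below have the initial datum $U(\cdot,0)$.
Put
\[
 H_1=(|p|-1+V)_+,\qquad H_2=1-|p|+V,\qquad H_+=\max\{H,0\}=\max\{H_1,H_2\}.
\]
Let $U_1$ be the solution for $H_1$, and let $\tilde U$ be the Lipschitz solution of
\begin{equation}\label{eq:obstacle}
 \max\{\tilde U_t+H_2(z,D\tilde U),\ \tilde U-U_1\}=0.
\end{equation}
Since $U_1$ is nonincreasing in $t$, comparison with time translates shows that $\tilde U$ is too.

We claim that $\tilde U$ is the solution for $H_+$.
It is a supersolution, because a function touching it from below at a contact point also touches $U_1$ from below.
It is a subsolution for $H_2$.
Almost everywhere on the contact set, its derivatives agree with those of $U_1$.
Almost everywhere off the contact set, $H_2=-\tilde U_t\geq0$, so $|D\tilde U|\leq1$ and $H_1=0$.
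Thus $\tilde U_t+H_1\leq0$ a.e., and hence in the viscosity sense, since $H_1$ is convex.
This proves the claim, and it follows that $\tilde U\leq U$.

Conversely, $U_t\leq-V$, so $U$ is nonincreasing in $t$ at the maximum points of $V$.
By the Lipschitz bound, $\sup_{h\geq0}U(\cdot,t+h)\leq U(\cdot,t)+C$.
This supremum is a subsolution for $H$ and is nonincreasing in $t$, so it is a subsolution for $H_+$.
Therefore $U\leq\tilde U+C$.

\smallskip\noindent\emph{The upper bound.}
Let $S$ now be the solution operator for $H_2$, and define
\[
 w_0=U(\cdot,0),\qquad w_{j+1}=\min\{S_\tau w_j,\ U_1(\cdot,(j+1)\tau)\}.
\]
As $w_j\leq U_1(\cdot,j\tau)$ and $U_1$ is uniformly Lipschitz, $S_sw_j-C\tau\leq U_1(\cdot,j\tau+s)$ for $0\leq s\leq\tau$.
So $S_sw_j-C\tau$ is a subsolution of \eqref{eq:obstacle} on this time step.
By induction and comparison,
\[
 w_j-C\tau\leq\tilde U(\cdot,j\tau)\leq w_j,
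\]
with $C$ independent of $j$.

Replace $H_1,H_2$ by their effective Hamiltonians, and denote the corresponding iterates by $\ol w_j$.
They are uniformly Lipschitz, and they approximate the solution of the corresponding obstacle problem in the same way.
The estimate \eqref{eq:TY} applies to $H_1$ and, after changing the sign of the unknown, to the concave $H_2$.
It yields $|w_j-\ol w_j|\leq Cj$.
With $\tau=\eps^{-1/2}$, we conclude that $|u^\eps-\tilde u|\leq C\eps^{1/2}$ on $\R^n\times[0,1]$, where $\tilde u$ solves the effective obstacle problem with datum $g$.
As $\tilde u$ does not depend on $\eps$, it equals $u$.
\end{proof}

\appendix
\section{Generic kinetic energies}\label{appendix}

\begin{lemma}\label{lem:generic}
Assume $n\geq3$.
The smooth coercive functions that satisfy \eqref{eq:Q} or have a fold point form an open dense set in the Whitney $C^\infty$ topology.
\end{lemma}

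\begin{proof}
Condition \eqref{eq:Q} says that the $2$-jet of $K$ avoids a closed set, so it is open.
At a fold point, take $\nu$ with $DK\cdot\nu=1$, and replace $(P_0,e_1,e_2)$ by
\[
 (P_0+\alpha_3e_1,\ e_1+\alpha_1\nu+\alpha_4e_2,\ e_2+\alpha_2\nu).
\]
At $\alpha=0$, the Jacobian of the four equations in \eqref{eq:fold} is triangular, with diagonal entries $1$, $1$, $D^3K[e_1,e_1,e_1]$, $D^2K[e_2,e_2]$.
So fold points persist under small perturbations.

Suppose that \eqref{eq:Q} fails.
At a regular point $p$, let $\kappa(p)$ be the least eigenvalue of $D^2K(p)$ restricted to $DK(p)^\perp$.
After adding a small quadratic polynomial times a cutoff, we have $\kappa<0$ at some regular point.
After a further small perturbation, $K$ is also a Morse function.
The set of regular points is then connected, and $\kappa>0$ near a minimum point.
Hence $\kappa(P_0)=0$ at some regular point $P_0$.
Let $e_1$ be a corresponding eigenvector, and take $e_2\neq0$ orthogonal to $e_1$ and $DK(P_0)$.
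The four equations in \eqref{eq:fold} hold.
Adding cutoffs of small multiples of $((p-P_0)\cdot e_1)^3$ and $((p-P_0)\cdot e_2)^2$ preserves them and achieves the two remaining conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
We use the set of Lemma \ref{lem:generic}.
If $K$ has a fold point, it has a section close to $k_0$.
Along the line $q=0$, this section has both a strict local maximum and a strict local minimum, so $K$ is not quasiconvex.
By Theorem \ref{thm:fold} and the general $O(\eps^{1/3})$ bound, $\theta(K)=1/3$.

If \eqref{eq:Q} holds, $K$ is quasiconvex by \eqref{eq:exp}.
If it is not convex, Theorems \ref{thm:nonconvex} and \ref{thm:upper} give $\theta(K)=1/2$.
If it is convex, $\theta(K)\geq1$ by \cite{TY}.
For equality, take $g=0$ and $V$ nonconstant.
The rescaled solution $U$ is then independent of $\eps$ and differs from $-\Hbar(0)t$, so $\cE(\eps)\geq C^{-1}\eps$ for small $\eps$.
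\end{proof}

Finally, we exhibit fold points for the examples in the introduction.

For $K=F(p_1)+p_2^2+\dots+p_n^2$, the function $F''$ takes both signs.
So there is $t$ with $F''(t)<0$, $F'(t)\neq0$ and $F'''(t)\neq0$.
With $\beta=\sqrt{-F''(t)/2}$, take
\[
 P_0=(t,-F'(t)/(2\beta),0,\dots,0),\qquad e_1=(1,\beta,0,\dots,0),
\]
and let $e_2$ be the third coordinate vector.

For $K=(|p|^2-1)^2+a\cdot p$, take a small $t>0$ and orthonormal vectors $e_1,e_2,e_3$ with $a\cdot e_1=8t^3$ and $a\cdot e_2=0$.
Then $P_0=te_1+\sqrt{1-3t^2}\,e_3$ is a fold point, with $D^2K[e_2,e_2]=-8t^2$ and $D^3K[e_1,e_1,e_1]=24t$.

\end{document}
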